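\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{Exponentially rough numbers between consecutive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gafni and Tao proved that all but $O(X/\log^2X)$ of the prime gaps $(p_n,p_{n+1})$ with $p_n\in[X,2X]$ contain an integer whose least prime factor is at least the gap length $d_n$. We keep the size of the exceptional set and raise the lower bound on the least prime factor to $\exp(\theta\min(d_n,\delta\log X)/\log d_n)$, for any fixed $\theta<e^{-\gamma}$ and an absolute constant $\delta>0$. On the Hardy--Littlewood conjecture for prime pairs, the range of $\theta$ is best possible. This is a case of a convergence criterion that applies to arbitrary thresholds. We also show, uniformly for all $z\ge2$, that only $O(X\log z/\log^2X)$ of these gaps contain no integer free of prime factors below $z$.
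\end{abstract}

\maketitle

\section{Introduction and background}

Write $p_n$ for the $n^{\mathrm{th}}$ prime, $d_n\coloneqq p_{n+1}-p_n$ for the length of the $n^{\mathrm{th}}$ prime gap, and $p(m)$ for the least prime factor of $m$. For $n\ge2$ we measure the \emph{roughness} of the gap by
\[
M_n\coloneqq\max_{p_n<m<p_{n+1}}p(m).
\]
For example, the gaps $(23,29)$ and $(47,53)$ both have length $6$, and their roughnesses are $5$ and $7$.

Erd\H{o}s \cite[p.~74]{erdos} predicted that the $n$ with $M_n<d_n$ have density zero. Gafni and Tao \cite{gt} proved this in a strong form. They showed that the number $N(X)$ of such $n$ with $p_n\in[X,2X]$ satisfies
\begin{equation}\label{gt-bound}
N(X)\ll\frac{X}{\log^2X},
\end{equation}
and that $N(X)\sim cX/\log^2X$ on the Hardy--Littlewood conjecture for prime pairs in progressions (Conjecture~\ref{hl} below). Since then, Mossinghoff and Trudgian \cite{mt} have confirmed their estimate $2.7<c<2.8$. U\u{g}urdo\u{g}an \cite{ug} has extended both statements to gaps containing fewer than a fixed number of integers $m$ with $p(m)\ge d_n$, and Catral Sanabria \cite{cs} has studied the condition $p(m)\ge kd_n$.

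The order of magnitude in \eqref{gt-bound} is therefore expected to be correct. The threshold $d_n$, however, is far from the truth. Gafni and Tao remark \cite[Remark~2.1]{gt} that their method gives $M_n>\exp(d_n^{1-o(1)})$ if one asks only for an exceptional set of density zero. In this paper we ask how large the threshold can be while keeping the full strength of \eqref{gt-bound}.

\begin{theorem}[Exponential thresholds]\label{main}
There is an absolute constant $\delta>0$ with the following property. For fixed $0<\theta<e^{-\gamma}$, all but $O_\theta(X/\log^2X)$ of the prime gaps with $p_n\in[X,2X]$ satisfy
\begin{equation}\label{main-ineq}
M_n\ge\exp\left(\theta\,\frac{\min(d_n,\delta\log X)}{\log d_n}\right).
\end{equation}
Assuming Conjecture~\ref{hl}, this is false for every $\theta\ge e^{-\gamma}$.

Also, unconditionally, for each fixed $C>0$ all but $O_C(X/\log^2X)$ of these gaps satisfy $M_n\ge\exp(C\sqrt{d_n})$.
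\end{theorem}

Theorem~\ref{main} comes from a criterion for general thresholds. Let $f$ be any function from the positive even integers to $(1,\infty)$, and put
\[
\Sigma(f)\coloneqq\sum_{h\text{ even}}\fS(h)\exp\left(-\frac{e^{-\gamma}h}{\log f(h)}\right),
\qquad
\fS(h)\coloneqq2\prod_{p>2}\left(1-\frac1{(p-1)^2}\right)\prod_{\substack{p\mid h\\p>2}}\frac{p-1}{p-2}.
\]
Since $M_n<\sqrt{p_{n+1}}$, a rapidly growing threshold has to be truncated for long gaps. We truncate at the \emph{ceiling}
\[
Z_X(h)\coloneqq X^{\delta\log(2+h/\log X)/\log(2+h)}.
\]
From the inequality $\log(2+h)\le\log(2+h/\log X)+\log\log X$ we see that, for large $X$,
\begin{equation}\label{ceiling}
Z_X(h)\ge X^{\delta/(2\log\log X)}\ \text{ for all }h,
\qquad
Z_X(h)\ge X^{\delta/3}\ \text{ for }h\ge\log^{3/2}X.
\end{equation}
Let $N_f(X)$ count the $n$ with $p_n\in[X,2X]$ and $M_n<\min(f(d_n),Z_X(d_n))$.

\begin{theorem}[Convergence criterion]\label{criterion}
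For every $f$ and every $X\ge3$,
\begin{equation}\label{criterion-bound}
N_f(X)\ll(1+\Sigma(f))\frac{X}{\log^2X}.
\end{equation}
Assuming Conjecture~\ref{hl}, the ratio $N_f(X)/(X/\log^2X)$ tends to the constant $c_f\in[0,\infty]$ defined in \eqref{cf}, and $1+c_f\asymp1+\Sigma(f)$. Thus, on this conjecture, $N_f(X)=O_f(X/\log^2X)$ if and only if $\Sigma(f)<\infty$.
\end{theorem}

For $f(h)=h$, the ceiling affects only gaps longer than $\log^3X$, of which there are $O(X/\log^3X)$. So Theorem~\ref{criterion} contains the upper bound and the conditional asymptotic of Gafni and Tao. When the threshold does not depend on the gap, no ceiling is needed.

\begin{theorem}[Constant thresholds]\label{constant}
For all $X\ge3$ and $z\ge2$,
\begin{equation}\label{constant-bound}
\#\{n:p_n\in[X,2X],\ M_n<z\}\ll\frac{X\log z}{\log^2X}.
\end{equation}
Consequently, if $\log f(h)=o(h)$, then $M_n\ge f(d_n)$ for a set of $n$ of density one.
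\end{theorem}

In particular, the proportion of gaps with $M_n<X^\varepsilon$ is $O(\varepsilon)$. On Conjecture~\ref{hl}, the factor $\log z$ cannot be replaced by a function of $z$ of smaller order, since the constant function $f=z$ has $\Sigma(f)\asymp\log z$.

\begin{remark}
For non-decreasing $f$, the condition $\log f(h)=o(h)$ is also necessary, by the recent preprint \cite{openai}. It is shown there that for every $C$ the $n$ with $d_n>C\log p_n$ have positive lower density. Suppose that $\log f(h)\ge\varepsilon h$ for infinitely many $h$, and take $C=2/\varepsilon$. For each such $h$, every one of these $n$ with $e^{\varepsilon h/2}\le p_n\le e^{\varepsilon h}$ has $f(d_n)\ge f(h)\ge p_n>M_n$. None of our theorems depends on \cite{openai}.
\end{remark}

\begin{remark}
One would like to delete the truncation in \eqref{main-ineq}. In Section~\ref{refined} we show that, on a uniform Hardy--Littlewood conjecture, the resulting statement is false for $1/2<\theta<e^{-\gamma}$. We also show unconditionally that, apart from the value of $\delta$, the ceiling $Z_X$ is the limit of what a sieve majorant for each gap length can achieve. We have not optimized $\delta$. Our lower bounds for $N_f(X)$ are conditional, and we do not settle whether $M_n<d_n$ holds infinitely often \cite[Remark~1.2]{gt}.
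\end{remark}

The series $\Sigma(f)$ has a simple heuristic explanation. There should be about $\fS(h)X/\log^2X$ prime pairs $x,x+h$ with $x\in[X,2X]$. Between them one expects $\lambda=e^{-\gamma}h/\log z$ integers with no prime factor below $z$, and a Poisson law suggests that there are none with probability $e^{-\lambda}$. Taking $z=f(h)$ and summing over $h$ gives $\Sigma(f)$.

At the critical threshold, $\lambda$ is only about $\log h$. A moment of fixed order, as used in \cite{gt}, saves a power of $\lambda$, whereas we must save $e^{\lambda}$. We therefore have to sift about $\log h$ integers at once, with only a bounded power of $z$ available as the sieve level for each. We first use auxiliary randomness to enlarge the events $p\mid x+i$ slightly, so that they become exactly independent in $i$ (Section~\ref{prep}). Short gaps are then handled by inclusion--exclusion (Section~\ref{short}). For long gaps we take the second moment of an elementary symmetric polynomial in lower bound sieve weights (Section~\ref{long}). Each weight then occurs at most twice, so its high moments never enter.

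Several ingredients come from earlier work. The decomposition by gap length and the passage to the conditional asymptotic follow \cite[Section~4]{gt}. As in \cite{ug}, we treat the small primes with the moment bounds of Montgomery and Vaughan \cite{mv86}. Evaluating inclusion--exclusion sums inside a random sieve, rather than through singular series, is an idea of Banks, Ford and Tao \cite{bft}, developed further by Jha \cite{jha}. In degree one, Section~\ref{long} is the second moment method for sieve weights of Friedlander \cite{fr} (see also \cite[\S6.10]{fi} and \cite{mat}). The use of elementary symmetric polynomials is borrowed from the theory of limited independence, for instance \cite{gy}.

\subsection{Notation}

Implied constants are absolute unless a subscript says otherwise. The letter $p$ denotes a prime, $h$ a positive even integer, and $\gamma$ Euler's constant. We put $P(z)\coloneqq\prod_{p<z}p$ and $V(z)\coloneqq\prod_{p<z}(1-1/p)$. We use Mertens' theorems freely, including $V(z)=e^{-\gamma}(1+O(1/\log z))/\log z$, as well as the bounds $\fS(h)\ge1$ and $\sum_{h\le t}\fS(h)\ll t$. We also quote three standard estimates.
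\begin{itemize}
\item[(S1)] The number of $x\in[X,2X]$ with $x$ and $x+h$ prime is $O(\fS(h)X/\log^2X)$ \cite[Corollary~3.14]{mv}.
\item[(S2)] Among any $h$ consecutive integers, $O(h/\log h)$ have no prime factor $p\le\sqrt h$ \cite[Theorem~3.3]{mv}.
\item[(S3)] Let $x$ be uniform modulo $q$, let $s$ count the $1\le i\le H$ with $(x+i,q)=1$, and let $\bar s\coloneqq H\varphi(q)/q$. Then $\E(s-\bar s)^{K}\ll_K\bar s^{K/2}+\bar s$ for even $K\ge2$ \cite{mv86}. We need only $K=10$.
\end{itemize}

\section{Initial reduction: fixing the gap length}\label{reduction}

Let $N(X;h,z)$ be the number of $n$ with $p_n\in[X,2X]$, $d_n=h$ and $M_n<z$. Throughout the paper we write
\[
A\coloneqq\frac h{\log X},\qquad u\coloneqq\frac{\log X}{\log z},\qquad\lambda\coloneqq\frac{e^{-\gamma}h}{\log z}=e^{-\gamma}Au.
\]
All of our upper bounds come from the following estimate.

\begin{proposition}[Gaps of a given length]\label{key}
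There is an absolute constant $\kappa>0$ such that, for $X\ge3$, even $h\le\log^3X$ and $1<z\le X^\kappa$,
\begin{equation}\label{key-bound}
N(X;h,z)\ll\frac{\fS(h)X}{\log^2X}\left(e^{-\lambda}+(2+A)^{-\kappa u}+h^{-2}\right).
\end{equation}
\end{proposition}

We first deduce the unconditional results, with $\delta\coloneqq\kappa/2$. At most $X/H+1$ gaps with $p_n\in[X,2X]$ are longer than $H$, so the gaps with $d_n>\log^3X$ can always be discarded.

\begin{proof}[Proof of \eqref{criterion-bound}]
Put $z_h\coloneqq\min(f(h),Z_X(h))\le X^\delta$. For $z=z_h$ we have $\kappa u\log(2+A)\ge2\log(2+h)$. Hence, for $h\le\log^3X$,
\begin{equation}\label{dominate}
N(X;h,z_h)\ll\frac{\fS(h)X}{\log^2X}\left(\exp\left(-\frac{e^{-\gamma}h}{\log f(h)}\right)+h^{-2}\right).
\end{equation}
Now sum over $h$.
\end{proof}

\begin{proof}[Proof of the unconditional parts of Theorem~\ref{main}]
For $f(h)=\exp(\theta h/\log h)$ we have
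\begin{equation}\label{sigma-theta}
\Sigma(f)=\sum_h\fS(h)h^{-e^{-\gamma}/\theta},
\end{equation}
which converges exactly when $\theta<e^{-\gamma}$. For $h\ge6$ we have $\log2/\log(2+h)\ge e^{-\gamma}/\log h$, so $\log Z_X(h)\ge\theta\delta\log X/\log h$. Thus every gap of length at least $6$ that violates \eqref{main-ineq} is counted by $N_f(X)$. Gaps of length $2$ or $4$ are covered by (S1).

For $f(h)=\exp(C\sqrt h)$ the series $\Sigma(f)$ converges. If $X$ is large in terms of $C$, then \eqref{ceiling} gives $f(h)\le Z_X(h)$ for all $h\le(\delta/(3C))^2\log^2X$. There are only $O_C(X/\log^2X)$ longer gaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
If $z>X^{\kappa/2}$, then \eqref{constant-bound} follows from Chebyshev's bound. Otherwise $\kappa u\ge2$, and partial summation gives
\[
\sum_h\fS(h)e^{-\lambda}\ll\log z,\qquad
\sum_h\fS(h)(2+A)^{-\kappa u}\ll\log X\int_0^\infty\frac{dt}{(2+t)^{\kappa u}}\ll\frac{\log X}u=\log z.
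\]
Summing \eqref{key-bound} over $h$ proves \eqref{constant-bound}.

Now let $\log f(h)=o(h)$ and $\varepsilon>0$. At most $\varepsilon X/\log X+1$ gaps have $d_n>\varepsilon^{-1}\log X$. For large $X$ all the others have $f(d_n)\le X^\varepsilon$, so only $O(\varepsilon X/\log X)$ of them have $M_n<f(d_n)$. Summing over dyadic ranges and letting $\varepsilon\to0$ gives the last claim.
\end{proof}

It remains to prove Proposition~\ref{key}. The value of $\kappa$ is fixed in \eqref{constants} below. The quantity $\Phi\coloneqq\min(\lambda,\kappa u\log(2+A))$ decreases continuously in $z$, and is at most $\log(2+A)\le2\log h$ when $z=X^\kappa$. If $\Phi>2\log h$, we increase $z$ until $\Phi=2\log h$. This does not decrease the left side of \eqref{key-bound}, and changes the right side by a bounded factor. So we may assume that $\Phi\le2\log h$.

By (S1) we may also assume that $\lambda\ge1$, and that $h$ (and hence $X$) is large in terms of $\kappa$. Then $\log z\gg\min(h,\log X)/\log h\ge h^{1/3}/\log h$. In Sections~\ref{prep}--\ref{long} we therefore suppose that
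\begin{equation}\label{ranges}
\lambda\ge1,\qquad\min(\lambda,u)\ll\log h\ll\log\log X,\qquad\log z\ge h^{1/4}.
\end{equation}

\section{Preparation: using independent bits}\label{prep}

We need a form of the fundamental lemma of sieve theory that holds in mean square and is uniform in the dimension. The weights are those of the Brun--Hooley sieve \cite{fh}.

\begin{lemma}[Sieve weights]\label{weights}
There is an absolute integer $C_0\ge10$ with the following property. Let $j\ge1$ and $r\ge C_0j$ be integers. Let $\zeta_p$ be independent $\{0,1\}$-valued random variables, indexed by some primes $p<t$, with $\Prob(\zeta_p=0)\ge e^{-3j/p}$. Put $\chi\coloneqq\prod_p(1-\zeta_p)$. Then there are polynomials
\[
\nu^\pm=\sum_{\substack{d\le t^{5r}\\ d\text{ squarefree}}}c^\pm_d\prod_{p\mid d}\zeta_p,\qquad c^\pm_d\in\{-1,0,1\},
\]
such that $\nu^-\le\chi\le\nu^+$ for all values of the $\zeta_p$ in $\{0,1\}$, and
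\[
\E|\nu^\pm-\chi|\le\E|\nu^\pm-\chi|^2\le e^{-r}\,\E\chi.
\]
\end{lemma}

We call $t^{5r}$ the \emph{level} of these weights.

\begin{proof}
Split the primes into the finitely many non-empty blocks $t^{2^{-l}}\le p<t^{2^{1-l}}$, $l\ge1$. The sum of $3/p$ over a block is at most an absolute constant $b$, and we take $C_0\ge9b$. Let $\omega_l$ be the sum of the $\zeta_p$ in block $l$. Put $r_l\coloneqq2(r+l)$ and
\[
\chi^{(l)}\coloneqq\one_{\omega_l=0},\qquad U_l\coloneqq\sum_{i\le r_l}(-1)^i\binom{\omega_l}i,\qquad D_l\coloneqq\binom{\omega_l}{r_l+1}.
\]
The Bonferroni inequalities give $U_l-D_l\le\chi^{(l)}\le U_l$. Define
\[
\nu^+\coloneqq\prod_lU_l,\qquad\Delta\coloneqq\sum_lD_l\prod_{l'\ne l}U_{l'},\qquad\nu^-\coloneqq\nu^+-\Delta.
\]
Telescoping gives $0\le\nu^+-\chi\le\Delta$. Hence $\nu^-\le\chi\le\nu^+$ and $|\nu^\pm-\chi|\le\Delta$.

A monomial of $\nu^+$ has at most $r_l$ primes from each block $l$, while a monomial in the $l^{\mathrm{th}}$ term of $\Delta$ exceeds this limit in block $l$ only. So no monomial is repeated, and $c_d^\pm\in\{-1,0,1\}$. Each $d$ that occurs satisfies
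\[
\log d\le\sum_{l\ge1}(r_l+1)2^{1-l}\log t=(4r+10)\log t\le5r\log t.
\]

Let $v_l\coloneqq\E\chi^{(l)}\ge e^{-bj}$. We have $\binom\omega i\le2^{-i}3^\omega$, and $\E9^{\omega_l}\le e^{8bj}$ because $\Prob(\zeta_p=1)\le3j/p$. Therefore
\[
\E D_l^2\le16^{-r-l}e^{9bj}v_l\le16^{-l}e^{-r}v_l.
\]
Also $U_l^2\le\chi^{(l)}+D_l^2$, so $\E U_l^2\le(1+16^{-l})v_l$. By independence and Minkowski's inequality,
\[
(\E\Delta^2)^{1/2}\le\Big(\sum_{l\ge1}4^{-l}\Big)\prod_{l\ge1}(1+16^{-l})^{1/2}\,(e^{-r}\E\chi)^{1/2}\le(e^{-r}\E\chi)^{1/2}.
\]
Finally, $\nu^\pm-\chi$ is an integer, so its absolute value is at most its square.
\end{proof}

For a prime $p>h$, the events $p\mid x+i$ with $0\le i\le h$ are disjoint rather than independent. The next lemma removes this dependence.

\begin{lemma}[Decoupling]\label{decouple}
Let $p>h+1$, and define $q_p\in(0,1)$ by $(1-q_p)^{h-1}=1-\frac{h-1}{p-2}$. To each class $x\bmod p$ one can attach a random set $T_p\subset\{1,\dots,h-1\}$ with the following properties.
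\begin{itemize}
\item[(i)] If $0<i<h$ and $p\mid x+i$, then $i\in T_p$.
\item[(ii)] If $p\nmid x(x+h)$ and $T_p=\{i\}$, then $p\mid x+i$.
\item[(iii)] If $x$ is uniform modulo $p$, then the bits $\xi_{0,p}\coloneqq\one_{p\mid x(x+h)}$ and $\xi_{i,p}\coloneqq\one_{i\in T_p}$, $0<i<h$, are jointly independent, with $\E\xi_{0,p}=2/p$ and $\E\xi_{i,p}=q_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be the law of a random subset of $\{1,\dots,h-1\}$ containing each element independently with probability $q_p$. If $p\mid x(x+h)$, give $T_p$ the law $\pi$. If $p$ divides none of $x,\dots,x+h$, put $T_p\coloneqq\emptyset$. Otherwise $p\mid x+i$ for a unique $0<i<h$, and we let $T_p$ equal each set $T\ni i$ with probability $(p-2)\pi(T)/|T|$. These probabilities sum to one, because by symmetry
\[
\sum_{T\ni i}\frac{\pi(T)}{|T|}=\frac{1-\pi(\emptyset)}{h-1}=\frac1{p-2}.
\]
Properties (i) and (ii) are clear. For uniform $x$ and $T\ne\emptyset$,
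\[
\Prob(\xi_{0,p}=0,\ T_p=T)=\sum_{i\in T}\frac1p\cdot\frac{(p-2)\pi(T)}{|T|}=\Big(1-\frac2p\Big)\pi(T).
\]
So $T_p$ has conditional law $\pi$ given either value of $\xi_{0,p}$, which is (iii).
\end{proof}

The primes below $y\coloneqq h^5$ are treated separately. For $0\le i\le h$ and $I\subset\{0,\dots,h\}$ put
\[
a_i\coloneqq\one_{(x+i,P(y))=1},\qquad a_I\coloneqq\prod_{i\in I}a_i,\qquad s\coloneqq\sum_{0<i<h}a_i,\qquad\bar s\coloneqq(h-1)V(y),
\]
and write $\mathbf a\coloneqq(a_0,\dots,a_h)$. By (S2) there is an absolute $C_1\ge1$ such that $s\le C_1\bar s/2$ for every $x$. We now fix
\begin{equation}\label{constants}
A_0\coloneqq\frac1{200C_0C_1},\qquad\kappa\coloneqq\frac{A_0}{2400C_1},\qquad w\coloneqq X^{1/(20C_0)}.
\end{equation}
Then $y<z\le w$ by \eqref{ranges}.

We use two probability measures. Under $\Prob_X$, the integer $x$ is uniform in $[X,2X]$. Under $\Prob$, it is uniform modulo $P(w)$. In both cases, once $x$ is chosen, we draw the sets $T_p$ for $y\le p<w$ independently according to Lemma~\ref{decouple}. By the Chinese remainder theorem, under $\Prob$ the vector $\mathbf a$ and all the bits $\xi_{i,p}$ are jointly independent.

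For $0<i<h$ put $\chi_i\coloneqq\prod_{y\le p<z}(1-\xi_{i,p})$, and let
\[
R\coloneqq\sum_{0<i<h}a_i\chi_i,\qquad v\coloneqq\E\chi_i=\prod_{y\le p<z}(1-q_p).
\]
For $p\ge y$ we have $\log(1-q_p)=\log(1-1/p)+O(h/p^2)$. It follows that
\begin{equation}\label{v}
\Prob(\xi_{i,p}=0)\ge e^{-3/p}\quad(0\le i<h),\qquad v=(1+O(h^{-4}))\frac{V(z)}{V(y)}.
\end{equation}
Since $\log z\ge h^{1/4}$, this gives $\bar sv=\lambda(1+O(h^{-1/4}))$. Call $x$ \emph{typical} if $|s-\bar s|\le h^{3/4}$. Then
\begin{equation}\label{sv}
sv\le C_1\lambda\ \text{ for all }x,\qquad sv=\lambda(1+O(h^{-1/5}))\ \text{ for typical }x.
\end{equation}

Next we compare the two measures. Call a random variable \emph{tame} if it is a finite sum $\sum_\alpha a_{I_\alpha}\phi_\alpha$ in which
\begin{itemize}
\item each $I_\alpha$ has at most $\log^{1/3}X$ elements;
\item each $\phi_\alpha$ is a function of the bits $\xi_{i,p}$ with $p\mid d_\alpha$, where $d_\alpha\le X^{1/2}$ is a product of distinct primes in $[y,w)$;
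\item $\sum_\alpha\E|\phi_\alpha|\le\exp(\log^{1/3}X)$.
\end{itemize}

\begin{lemma}[Transference]\label{transfer}
If $F$ is tame, then $\E_XF=\E F+O(\log^{-10}X)$.
\end{lemma}

\begin{proof}
Consider one term $a_I\phi$, with modulus $d$. Let $\omega$ be the number of primes $p<y$ dividing $\prod_{i\in I}(x+i)$, and let $r\coloneqq\lceil\sqrt{\log X}\rceil$. By the Bonferroni inequalities,
\[
\Big|a_I-\sum_{j<r}(-1)^j\binom\omega j\Big|\le\binom\omega r.
\]
The function $\binom\omega j$ is a sum of at most $y^{2j}$ indicators of residue classes, to moduli coprime to $d$. So for each class $b\bmod d$,
\[
\E_X\Big[\one_{x\equiv b\ (d)}\binom\omega j\Big]=\frac1d\,\E\binom\omega j+O\Big(\frac{y^{2j}}X\Big).
\]
Since $y\le\log^{15}X$, we have $y^{2r}=X^{o(1)}$ and $\E\binom\omega r\le(|I|\sum_{p<y}1/p)^r/r!\le e^{-r}$. As $d\le X^{1/2}$, we obtain
\[
\E_X[\one_{x\equiv b\ (d)}\,a_I]=\frac1d\big(\E a_I+O(e^{-r})\big).
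\]
The conditional expectation of $\phi$ given $x$ depends only on $x\bmod d$, and is the same under both measures. Multiplying by it and summing over $b$ gives $\E_X[a_I\phi]=\E[a_I\phi]+O(e^{-r}\E|\phi|)$. Now sum over the terms.
\end{proof}

To check tameness we use $\Pi_i\coloneqq\prod_{y\le p<w}(1+\xi_{i,p})$ for $0\le i<h$. Under $\Prob$ these are independent, and
\begin{equation}\label{Pi}
\E\Pi_i\le\E\Pi_i^2\le\prod_{y\le p<w}(1+9/p)\le\log^9X.
\end{equation}
If Lemma~\ref{weights} is applied to $\zeta_p=\max_{i\in I}\xi_{i,p}$, then the absolute values of the monomials in $\nu^\pm$ add up to at most $\prod_{i\in I}\Pi_i$.

Finally we sift the endpoints. Let $\nu_0$ be the weight $\nu^+$ of Lemma~\ref{weights} for the bits $\xi_{0,p}$, $y\le p<w$, with $j=1$, $r=C_0$ and $t=w$. Its level is $X^{1/4}$, and
\[
\E\nu_0\le2\prod_{y\le p<w}\Big(1-\frac2p\Big)\ll\frac{\log^2h}{\log^2X}.
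\]
Put $W\coloneqq a_0a_h\nu_0\ge0$. Then
\begin{equation}\label{EW}
\E W\le2\,\Prob\big((x(x+h),P(w))=1\big)\ll\frac{\fS(h)}{\log^2X}.
\end{equation}
Let $\mathcal E$ be the event that $x$ and $x+h$ are prime and each of $x+1,\dots,x+h-1$ has a prime factor below $z$. Using Lemma~\ref{decouple}(i), we have
\begin{equation}\label{event}
N(X;h,z)\ll X\,\Prob_X(\mathcal E),\qquad\text{and}\qquad W\ge1,\ R=0\ \text{ on }\mathcal E\text{ when }x\ge X.
\end{equation}

By (S3) and independence, $\E[W(s-\bar s)^{10}]\ll h^5\log^2h/\log^2X$. Expanding the tenth power and using \eqref{Pi} shows that $W(s-\bar s)^{10}$ is tame. Since $(s-\bar s)^{10}>h^{15/2}$ for atypical $x$, and $h\le\log^3X$, we conclude that
\begin{equation}\label{atypical}
\E[W\one_{x\text{ atypical}}]+\E_X[W\one_{x\text{ atypical}}]\ll\frac1{h^2\log^2X}.
\end{equation}
The error $O(\log^{-10}X)$ of Lemma~\ref{transfer} is smaller than this, and so is always acceptable.

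\section{Short gaps: using inclusion--exclusion}\label{short}

In this section we prove Proposition~\ref{key} when $A\le A_0$. Here $\lambda\le A_0u$, so \eqref{ranges} gives $\lambda\ll\log h$. Let $k$ be the least even integer with $k\ge8C_1\lambda$. Then $k\le10C_1\lambda\ll\log\log X$.

For non-empty $I\subset\{1,\dots,h-1\}$ with $|I|\le k$, apply Lemma~\ref{weights} to $\zeta_p\coloneqq\max_{i\in I}\xi_{i,p}$, $y\le p<z$, with $j=|I|$, $r=C_0k$ and $t=z$. The hypothesis holds by \eqref{v}, and $\chi=\prod_{i\in I}\chi_i$ has mean $v^{|I|}$. Let $\nu_I$ be $\nu^+$ if $|I|$ is even and $\nu^-$ if $|I|$ is odd, and put $\nu_\emptyset\coloneqq1$. The level is
\[
z^{5C_0k}\le z^{50C_0C_1A_0u}=X^{1/4}.
\]
By the Bonferroni inequalities,
\[
F\coloneqq\sum_{|I|\le k}(-1)^{|I|}a_I\nu_I\ \ge\ \sum_{j\le k}(-1)^j\binom Rj\ \ge\ \one_{R=0}.
\]
When $WF$ is expanded into monomials, each term has modulus at most $X^{1/2}$ and involves at most $k+2$ of the $a_i$. By \eqref{Pi}, $\sum_\alpha\E|\phi_\alpha|\le(h\log^9X)^{k+1}$. So $WF$ is tame, and \eqref{event} gives
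\begin{equation}\label{short-transfer}
\Prob_X(\mathcal E)\le\E_X[WF]=\E[WF]+O(\log^{-10}X).
\end{equation}

Now condition on $\mathbf a$. By Lemma~\ref{weights} and the Bonferroni inequalities again,
\begin{align*}
\E[F\mid\mathbf a]&\le\sum_{j\le k}(-1)^j\binom sjv^j+e^{-C_0k}\sum_{j\le k}\binom sjv^j\\
&\le(1-v)^s+\frac{(sv)^{k+1}}{(k+1)!}+e^{sv-C_0k}.
\end{align*}
By \eqref{sv} we have $sv\le k/8$, so each of the last two terms is at most $e^{-k}\le e^{-\lambda}$. For typical $x$, the first term is at most $e^{-sv}\ll e^{-\lambda}$, by \eqref{sv} and the bound $\lambda\ll\log h$. Hence
\[
\E[F\mid\mathbf a]\ll e^{-\lambda}+\one_{x\text{ atypical}}.
\]
Given $\mathbf a$, the variables $W$ and $F$ are independent. So \eqref{EW} and \eqref{atypical} yield
\[
\E[WF]\ll\frac{\fS(h)}{\log^2X}\big(e^{-\lambda}+h^{-2}\big).
\]
With \eqref{event} and \eqref{short-transfer}, this proves \eqref{key-bound} for $A\le A_0$.

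\section{Long gaps: using a multilinear second moment}\label{long}

Now let $A>A_0$. We can no longer afford to sift $\lambda$ integers at once, and we work with $k\coloneqq\lceil\kappa u\rceil$ of them instead. Since $z\le X^\kappa$, we have $k\le2\kappa u$. Also $u\ll\lambda$, so \eqref{ranges} gives $k\ll\log\log X$. From $2+A\le3A/A_0$ and \eqref{constants} we get
\begin{equation}\label{k-small}
\frac k\lambda\le\frac{4\kappa}A\le\frac1{200C_1(2+A)}.
\end{equation}

For $0<i<h$, let $Y_i$ be the weight $\nu^-$ of Lemma~\ref{weights} for the bits $\xi_{i,p}$, $y\le p<z$, with $j=1$, $r=C_0$ and $t=z$. Then $Y_i\le\chi_i$. Under $\Prob$ the $Y_i$ are independent and identically distributed. Their mean $\mu$ and variance $\sigma^2$ satisfy
\[
v/2\le\mu\le v,\qquad\sigma^2\le2\E\chi_i^2+2\E(Y_i-\chi_i)^2\le4v.
\]
Define
\[
G\coloneqq\sum_{\substack{I\subset\{1,\dots,h-1\}\\|I|=k}}a_I\prod_{i\in I}(\mu-Y_i).
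\]

Suppose that $R=0$ and $x$ is typical. Then $Y_i\le\chi_i=0$ whenever $a_i=1$, so each of the $\binom sk$ terms with $a_I=1$ is at least $\mu^k$. By \eqref{sv} and \eqref{k-small} we have $s\ge sv\ge\lambda/2\ge k$. Therefore
\begin{equation}\label{G-large}
G\ge\binom sk\mu^k\ge\Big(\frac{s\mu}k\Big)^k\ge\Big(\frac\lambda{4k}\Big)^k.
\end{equation}

On the other hand, the products belonging to different sets $I$ are orthogonal under $\Prob$. So, by \eqref{sv},
\begin{equation}\label{G-small}
\E[G^2\mid\mathbf a]=\binom sk\sigma^{2k}\le\Big(\frac{4esv}k\Big)^k\le\Big(\frac{4eC_1\lambda}k\Big)^k.
\end{equation}

When $WG^2$ is expanded into monomials, each term involves at most $2k+2$ of the $a_i$ and has modulus at most
\[
X^{1/4}z^{10C_0k}\le X^{1/4+20C_0\kappa}\le X^{1/2}.
\]
The monomials of $\mu-Y_i$ have total absolute value at most $2\Pi_i$, and each index $i$ occurs at most twice in a term. Hence \eqref{Pi} gives $\sum_\alpha\E|\phi_\alpha|\le(2h\log^9X)^{2k+1}$, and $WG^2$ is tame. Given $\mathbf a$, the variables $W$ and $G$ are independent under $\Prob$. Combining \eqref{event}, \eqref{G-large} and \eqref{G-small}, we find that
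\begin{align*}
\Prob_X(\mathcal E,\ x\text{ typical})&\le\Big(\frac{4k}\lambda\Big)^{2k}\E_X[WG^2]\\
&\le\Big(\frac{64eC_1k}\lambda\Big)^k\,\E W+O(\log^{-10}X).
\end{align*}
As $64e<200$, the factor multiplying $\E W$ is at most $(2+A)^{-k}\le(2+A)^{-\kappa u}$, by \eqref{k-small}. Together with \eqref{EW}, \eqref{event} and \eqref{atypical}, this gives \eqref{key-bound}. The proof of Proposition~\ref{key} is complete.

\begin{remark}
We used only that $[X,2X]$ is an interval of length $X$ whose elements are at least $X$. The estimate (S1) holds for any such interval, and Chebyshev's bound can be replaced by the Brun--Titchmarsh inequality. So all of our upper bounds, and in particular \eqref{gt-bound}, also hold for the gaps with $p_n\in[Y,Y+X]$, uniformly in $Y\ge X$.
\end{remark}

\section{Refined analysis}\label{refined}

We now prove the conditional statements, and then examine the ceiling. The hypothesis is the one used in \cite[Section~4]{gt}.

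\begin{conjecture}[Hardy--Littlewood conjecture for pairs]\label{hl}
Fix an even $h\ge2$ and a modulus $q$, and let $\mathcal B$ be the set of classes $b\bmod q$ with $(b(b+h),q)=1$. For each $b\in\mathcal B$, as $X\to\infty$,
\[
\#\{x\in[X,2X]:x\equiv b\ (\mathrm{mod}\ q),\ x\text{ and }x+h\text{ prime}\}\sim\frac{\fS(h)}{|\mathcal B|}\cdot\frac X{\log^2X}.
\]
\end{conjecture}

Among the classes $b\bmod P(z)$ with $(b(b+h),P(z))=1$, let $\rho(h,z)$ be the proportion for which none of $b+1,\dots,b+h-1$ is coprime to $P(z)$. Define
\begin{equation}\label{cf}
c_f\coloneqq\sum_{h\text{ even}}\fS(h)\rho(h,f(h)).
\end{equation}

\begin{lemma}[Local densities]\label{local}
For all even $h\ge2$ and $z>1$ we have $\rho(h,z)+h^{-2}\asymp e^{-\lambda}+h^{-2}$. Consequently $1+c_f\asymp1+\Sigma(f)$.
\end{lemma}

\begin{proof}
We may take $h$ large. Both $\rho(h,z)$ and $e^{-\lambda}$ are non-decreasing in $z$, so the case $\lambda>2\log h$ follows from the case $\lambda=2\log h$. Suppose then that $\lambda\le2\log h$. Then $\log z\ge h^{1/4}$, which is all that was needed for \eqref{v} and \eqref{sv}.

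Use the construction of Section~\ref{prep} with $x$ uniform modulo $P(z)$, and condition on the event $B$ that $(x(x+h),P(z))=1$. This event depends only on $a_0$, $a_h$ and the $\xi_{0,p}$. So the bits $\xi_{i,p}$ with $i>0$ keep their joint law and remain independent of $\mathbf a$. The probability that $|T_p|\ge2$ for some $p$ is at most $\sum_{p\ge y}h^2q_p^2\ll h^{-3}$. Outside this event, parts (i) and (ii) of Lemma~\ref{decouple} show that $R$ is exactly the number of $0<i<h$ with $(x+i,P(z))=1$. Hence
\[
\rho(h,z)=\E[(1-v)^s\mid B]+O(h^{-3}).
\]
Since $\Prob(a_0a_h=1)\gg1/\log^2h$, the estimate (S3) gives $\Prob(x\text{ atypical}\mid B)\ll h^{-5/2}\log^2h$. By \eqref{v} we have $v\ll h^{-1/5}$. So for typical $x$, \eqref{sv} gives
\[
(1-v)^s=\exp\big(-\lambda+O(\lambda h^{-1/5})\big)\asymp e^{-\lambda}.
\]
As $e^{-\lambda}\ge h^{-2}$, we conclude that $\rho(h,z)\asymp e^{-\lambda}$.
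\end{proof}

\begin{proof}[Proof of the conditional parts of Theorems~\ref{main} and~\ref{criterion}]
Fix $h$ and $z$, and let $X>z$. If $x\ge X$ and $x+h$ are prime, and every integer between them has a prime factor below $z$, then they are consecutive primes. So Conjecture~\ref{hl} with $q=P(z)$ gives
\begin{equation}\label{fixed}
N(X;h,z)=\big(\fS(h)\rho(h,z)+o(1)\big)\frac X{\log^2X}.
\end{equation}
For fixed $h$ we have $Z_X(h)>f(h)$ once $X$ is large. If $\Sigma(f)<\infty$, then \eqref{dominate}, \eqref{fixed} and dominated convergence show that $N_f(X)/(X/\log^2X)\to c_f$. If $\Sigma(f)=\infty$, then $c_f=\infty$ by Lemma~\ref{local}. Summing \eqref{fixed} over arbitrarily large finite sets of $h$ shows that the ratio then tends to infinity.

Finally, let $\theta\ge e^{-\gamma}$ and $f(h)=\exp(\theta h/\log h)$, so that \eqref{sigma-theta} diverges. For fixed $h$ and large $X$, the gaps of length $h$ that violate \eqref{main-ineq} are exactly those counted by $N(X;h,f(h))$. The same argument shows that the number of violations, divided by $X/\log^2X$, tends to infinity.
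\end{proof}

\begin{remark}[A truncation is necessary]
Assuming a uniform Hardy--Littlewood conjecture for tuples of growing size, Jha \cite[Theorem~1.4]{jha} proves that
\[
\#\{n:p_n\le X,\ d_n>t\log X\}\sim e^{-t}\frac X{\log X}
\]
in a range that includes $0<t\le\log\log X$. Let $\theta>1/2$, choose $\beta$ with $1/(2\theta)<\beta<1$, and take $t=\beta\log\log X$. We obtain $\sim X/\log^{1+\beta}X$ gaps, each of which has
\[
\exp(\theta d_n/\log d_n)\ge X^{\theta\beta+o(1)}>\sqrt{2X}>M_n.
\]
So on that conjecture, Theorem~\ref{main} without the truncation is false for $1/2<\theta<e^{-\gamma}$, and Theorem~\ref{criterion} is false without the ceiling. For $\theta\le1/2$ we cannot decide the untruncated statement. It would imply that only $O_\theta(X/\log^2X)$ prime gaps are longer than $\theta^{-1}\log X\log\log X$, which is far beyond what is known.
\end{remark}

Our last result shows that the term $(2+A)^{-\kappa u}$ in Proposition~\ref{key} cannot be improved by a sieve majorant, except in the value of $\kappa$. It is an arithmetic analogue of the lower bounds for the largest possible probability that $k$-wise independent bits all equal one \cite{pyy}.

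\begin{proposition}[Limit of the sieve]\label{barrier}
Let $X$ be large, let $h\le\log^3X$ be even, and let $z=X^{1/u}$ with $1\le u\le\log^{1/3}X$. Let $F\colon\mathbb Z\to[0,\infty)$ be a linear combination of indicators of residue classes to squarefree moduli at most $X$. Suppose that $F(x)\ge1$ whenever $x(x+h)$ has no prime factor $p\le X$ and each of $x+1,\dots,x+h-1$ has a prime factor below $z$. Then the mean of $F$ over a period is
\[
\gg\frac{\fS(h)}{\log^2X}(2+A)^{-C_2u},
\]
where $C_2$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $Q\coloneqq\prod_{p\le X}p$, and choose $x$ uniformly among the classes modulo $Q$ with $(x(x+h),Q)=1$. These classes have density $\asymp\fS(h)/\log^2X$, so it suffices to show that $\E F(x)\gg(2+A)^{-C_2u}$.

Let $S$ be the set of $0<i<h$ with $(x+i,P(\sqrt z))=1$. By (S2), only $O(h/\log h)$ indices survive the primes $p\le2h$. Each of them survives a larger prime $p$ with probability $1-1/(p-2)$. Hence $\E|S|\ll h/\log z=Au$. By Markov's inequality, $|S|\le Lu$ with probability at least $1/2$, where $L\ge2$ is a suitable constant multiple of $2+A$. Fix the residues of $x$ modulo all primes outside $[\sqrt z,z)$ so that this holds. Note that $\sqrt z\ge\exp(\frac12\log^{2/3}X)$, and that $\sum_{\sqrt z\le p<z}1/p=\log2+o(1)$.

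For $0\le\tau\le2L$, choose the residues modulo the primes $p\in[\sqrt z,z)$ independently, as follows. Each class $-i$ with $i\in S$ receives probability $\tau/(p-2)$. The remaining probability is spread evenly over the other $p-2-|S|$ classes distinct from $0$ and $-h$. Let $g(\tau)$ be the resulting expectation of $F$. Then $g(1)$ is the conditional expectation that we need to bound. A modulus at most $X$ has at most $2u$ prime factors in $[\sqrt z,z)$, so $g$ is a polynomial of degree at most $2u$.

For $1-1/L\le\tau\le1$, the density of this law with respect to the law at $\tau=1$ is at most
\[
\prod_{\sqrt z\le p<z}\Big(1+\frac{(1-\tau)|S|}{p-2-|S|}\Big)\le e^u.
\]
So $0\le g\le e^ug(1)$ on this interval. By Chebyshev's extremal inequality, a real polynomial of degree at most $D$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2t)^D$ at any $t\ge1$. Rescaling gives
\[
g(2L)\le(8L^2)^{2u}e^ug(1).
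\]

Now take $\tau=2L$. The set of $i\in S$ with $p\mid x+i$ is within total variation distance $O(L^2h^2/p^2)$ of a random set containing each $i\in S$ independently with probability $2L/(p-2)$. For these independent sets, each $i$ is missed by all the primes with probability at most $e^{-L}$. Hence
\[
g(2L)\ge(1-e^{-L})^{Lu}-O(L^2h^2/\sqrt z)\ge\tfrac12e^{-u}.
\]
Thus $g(1)\ge\frac12(8eL^2)^{-2u}$, and the claim follows.
\end{proof}

In particular, if $Z_X(h)^{2C_2/\delta}\le z\le X$, then every such majorant has mean $\gg h^{-1/2}\fS(h)/\log^2X$. This is too large to give $O(1/\log^2X)$ when summed over a dyadic range of $h$. So raising the ceiling by more than a bounded power would require an argument of a different kind.

\end{document}
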